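\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\F}{\mathbb F}
\newcommand{\hZ}{\widehat Z}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}

\title[Kasami and Preparata parameters in odd characteristic]{Distance-regular graphs with Kasami and Preparata parameters in odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brouwer and Pasechnik constructed distance-regular graphs of diameters $3$ and $4$ from the cross product on $\F_q^3$. We extend their theorem from dimension $3$ to every odd dimension $n\ge3$, over every finite field. For $n\ge5$ the resulting intersection arrays were known to occur only in characteristic $2$. We solve the isomorphism problem for these graphs in terms of the underlying bilinear maps when $q\ge3$, and obtain exponentially many (in $n$) graphs with the same array when $3\mid n$. We also use ovoids of $Q^+(7,q)$ to join $q$ copies of the Brouwer--Pasechnik graph into a distance-regular antipodal $q^3$-cover of $K_{q^4}$.
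\end{abstract}
\maketitle

\section{Introduction}

For the basic theory of distance-regular graphs see \cite{BCN}. We consider the intersection arrays
\begin{gather}
\{q^n-1,\ q^n-q,\ q^n-q^{n-1}+1;\ 1,\ q,\ q^{n-1}-1\},\label{K3}\\
\{q^n,\ q^n-1,\ q^n-q,\ q^n-q^{n-1}+1;\ 1,\ q,\ q^{n-1}-1,\ q^n\},\label{K4}\\
\{q^{n+1}-1,\ q^{n+1}-q,\ 1;\ 1,\ q,\ q^{n+1}-1\},\label{P}
\end{gather}
where $q$ is a prime power and $n\ge3$. The \emph{extended bipartite double} of a graph has two vertices $v^+,v^-$ for each vertex $v$, with $v^+\sim w^-$ when $v=w$ or $v\sim w$.

\subsection*{Previous results}
Graphs with arrays \eqref{K3} and \eqref{K4} were known in two cases; see the survey \cite[\S3.2.2]{DKT}.
\begin{itemize}
\item \emph{$q$ even and $n$ odd.} Here one has the coset graphs of the Kasami codes \cite[Theorem 11.2.1]{BCN}. For $q=2$, further examples come from dimensional dual hyperovals \cite{PY} and almost bent functions \cite{vDF}.
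\item \emph{$q$ arbitrary and $n=3$.} This is the theorem of Brouwer and Pasechnik \cite{BP}. Their graphs are subgraphs of the dual polar graphs $B_3(q)$ and $D_4(q)$.
\end{itemize}
A graph with array \eqref{P} is an antipodal $q^n$-cover of $K_{q^{n+1}}$. For odd $n$, such covers were constructed by de Caen, Mathon and Moorhouse \cite{dCMM} for $q=2$, in connection with the Preparata codes, and by de Caen and Fon-Der-Flaass \cite{dCF} for all even $q$. For odd $N$, the constructions known to me of antipodal $r$-covers of $K_N$ with $rc_2=N$ all have $r\le\sqrt N$; see \cite{GH,KP,CGSZ}.

\subsection*{New results}

\begin{mainthm}\label{A}
Let $q$ be any prime power and let $n\ge3$ be odd. Let $Z$ be the graph on $\F_{q^n}\times\F_{q^n}$ in which distinct vertices $(x,a)$ and $(y,b)$ are adjacent when
\[ b-a=xy^q-x^qy. \]
Then $Z$ is a primitive arc-transitive distance-regular graph with array \eqref{K3}. Its extended bipartite double is distance-regular with array \eqref{K4}. Its distance-$1$-or-$2$ graph is strongly regular with parameters
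\begin{equation}\label{srg}
\bigl(q^{2n},\ q^{n-1}(q^n-1),\ q^{n-1}(q^{n-1}+q-3),\ q^{n-1}(q^{n-1}-1)\bigr).
\end{equation}
If $q$ is not a square, no graph has array \eqref{K3} with $n$ even.
\end{mainthm}

The case $n=3$ gives the graphs of \cite{BP}. For nonsquare prime powers $q$, Theorem~\ref{A} determines exactly when \eqref{K3} occurs.

\begin{mainthm}\label{B}
Suppose that the quadric $Q^+(7,q)$ has an ovoid. This holds, in particular, if $q$ is prime or $q\not\equiv1\pmod3$. Then there is a distance-regular graph with array
\[ \{q^4-1,\ q^4-q,\ 1;\ 1,\ q,\ q^4-1\} \]
whose vertex set is partitioned into $q$ induced copies of the Brouwer--Pasechnik graph. There is also a distance-regular antipodal $r$-cover of $K_{q^4}$ with $c_2=q^4/r$ for every divisor $r>1$ of $q^3$.
\end{mainthm}

\begin{mainthm}\label{C}
Let $q=p^e\ge3$ with $p$ prime, and let $n\ge5$ be odd.
\begin{enumerate}
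\item[(i)] Each of the arrays \eqref{K3}, \eqref{K4} is realized by at least $\varphi(n)/2$ pairwise nonisomorphic graphs, where $\varphi$ is Euler's function. If $n=3m\ge15$, each is realized by at least $(q^m-2)/(em)$ pairwise nonisomorphic graphs.
\item[(ii)] For the graph $Z$ of Theorem~\ref{A}, the vertex stabilizer in $\Aut Z$ is $\Gamma L(1,q^n)$. Thus $|\Aut Z|=q^{2n}(q^n-1)en$.
\item[(iii)] If $q$ is odd, $Z$ is not a Cayley graph of an abelian group. In particular it is not the coset graph of an additive code.
\end{enumerate}
\end{mainthm}

To my knowledge, no graph was previously known with the arrays of Theorem~\ref{A} for any odd $q$ and $n\ge5$, or with the displayed array of Theorem~\ref{B} for any odd $q$. The smallest new cases are
\[
\{242,240,163;1,3,80\},\quad \{243,242,240,163;1,3,80,243\},\quad \{80,78,1;1,3,80\}.
\]
We do not decide the existence of \eqref{K3} for square $q$ and even $n$, or of \eqref{P} for odd $q$ and $n\ge5$.

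\section{Cross products in odd dimension}

Write $F=\F_q$. Let $W,U$ be $F$-spaces of the same odd dimension $n\ge3$. We call an alternating $F$-bilinear map $B:W\times W\to U$ a \emph{cross product} if $B(x,y)\ne0$ whenever $x,y$ are linearly independent over $F$. Put
\[ H_x=\{B(x,y):y\in W\}. \]
Then $H_0=0$. For $x\ne0$ the map $B(x,\cdot)$ has kernel $Fx$, so $H_x$ is a hyperplane of $U$. For the ordinary cross product $\times$ on $F^3$ we have $H_x=x^\perp$ when $x\ne0$.

\begin{lemma}\label{hyp}
For a cross product, $Fx\mapsto H_x$ is a bijection from the $1$-spaces of $W$ to the hyperplanes of $U$. Hence each nonzero $a\in U$ lies in $H_x$ for exactly $q^{n-1}-1$ vectors $x$, all nonzero.
\end{lemma}

\begin{proof}
Let $\ell$ be a nonzero linear form on $U$. Since $n$ is odd, the alternating form $\ell\circ B$ has a nonzero vector $x$ in its radical. Then $H_x\subseteq\ker\ell$, so $H_x=\ker\ell$. The map is thus a surjection between finite sets of equal size. Finally, $a$ lies in $(q^{n-1}-1)/(q-1)$ hyperplanes.
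\end{proof}

We use two families of cross products. The first is classical: it underlies the spaces of alternating forms of Delsarte and Goethals \cite{DG}, and in characteristic $2$ it is the polarization of the Gold function $x^{1+\sigma}$.

\begin{lemma}\label{gold}
Let $n\ge3$ be odd and let $\sigma$ generate $\Gal(\F_{q^n}/F)$. Then $G_\sigma(x,y)=xy^\sigma-x^\sigma y$ is a cross product on $W=U=\F_{q^n}$.
\end{lemma}

\begin{proof}
The map is alternating and $F$-bilinear. If $x\ne0$ and $G_\sigma(x,y)=0$, then $(y/x)^\sigma=y/x$, so $y\in Fx$.
\end{proof}

The second family is needed only for Theorem~\ref{C}(i). The idea of combining $\times$ with an irreducible semilinear map comes from work on triprojective APN functions \cite{GK,MLH}. The parameter $t$ below is what will give many inequivalent maps.

\begin{lemma}\label{second}
Let $m$ be odd, let $K=\F_{q^m}$, and let $\sigma$ generate $\Gal(K/F)$. There is a $\sigma$-semilinear bijection $T$ of $K^3$ with no invariant $K$-subspace of dimension $1$ or $2$. For any such $T$ and any $t\in K\setminus\{1\}$, the map
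\begin{equation}\label{Bt}
B_t(x,y)=t\,(x\times y)+x\times Ty+Tx\times y+Tx\times Ty
\end{equation}
is a cross product on the $3m$-dimensional $F$-space $W=U=K^3$.
\end{lemma}

\begin{proof}
Let $E=\F_{q^3}\otimes_FK$, a $3$-dimensional $K$-space, and let $\sigma$ act on the second factor. As an $\F_{q^3}$-algebra, $E$ is a product of finite fields. So its norm $\gamma\mapsto\gamma\gamma^\sigma\cdots\gamma^{\sigma^{m-1}}$ maps onto $\F_{q^3}$. Choose $\gamma$ with norm $\theta\notin F$, and put $Tx=\gamma x^\sigma$. Then $T^m$ is multiplication by $\theta$. Its characteristic polynomial over $K$ is the minimal polynomial of $\theta$ over $F$, which has no root in $F$. If $T$ had an invariant subspace of dimension $1$ or $2$, it would act on a $1$-dimensional subspace or quotient as $z\mapsto\beta z^\sigma$. Then $T^m$ would have the eigenvalue $N_{K/F}(\beta)\in F$, a contradiction.

The map $B_t$ is alternating and $F$-bilinear. Suppose $B_t(x,y)=0$ with $x\ne0$. This says that
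\[ (x+Tx)\times(y+Ty)=(1-t)(x\times y). \]
If $x,y$ are independent over $K$, the right side is nonzero. Then $x+Tx$ and $y+Ty$ lie in $(x\times y)^\perp=Kx+Ky$, so this subspace is $T$-invariant, which is impossible. Hence $y=\lambda x$ with $\lambda\in K$, and $0=B_t(x,y)=(\lambda^\sigma-\lambda)(x\times Tx)$. Since $Kx$ is not invariant, $x\times Tx\ne0$. Thus $\lambda\in F$.
\end{proof}

\section{The graphs of diameter three and four}

For a cross product $B$, let $Z(B)$ be the graph on $W\times U$ in which distinct vertices $(x,a)$, $(y,b)$ are adjacent when $b-a=B(x,y)$. This is the adjacency rule of \cite{BP}, where $B$ is the ordinary cross product. The extended bipartite double $\hZ(B)$ is given by
\[ (x,a)^+\sim(y,b)^-\iff b-a=B(x,y). \]

\begin{theorem}\label{drg}
For every cross product $B$, the graphs $Z(B)$ and $\hZ(B)$ are distance-regular with arrays \eqref{K3} and \eqref{K4}. The first is vertex-transitive and the second is arc-transitive.
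\end{theorem}

\begin{proof}
The maps $(x,a)\mapsto(x+w,\,a+u+B(w,x))$, for $w\in W$ and $u\in U$, are automorphisms of $Z(B)$, because
\[ B(x+w,y+w)=B(x,y)+B(w,y)-B(w,x). \]
They act transitively, so it suffices to work from $o=(0,0)$. Partition the vertices into
\begin{align*}
D_0&=\{o\}, & D_1&=\{(x,0):x\ne0\},\\
D_2&=\{(x,a):0\ne a\in H_x\}, & D_3&=\{(x,a):a\notin H_x\}.
\end{align*}
The closed neighbourhood $N[v]$ of $v=(x,a)$ consists of the $q^n$ vertices $v_y=(y,a+B(x,y))$ with $y\in W$.

We have $v_y\in D_0\cup D_1$ if and only if $B(x,y)=-a$. Therefore
\begin{equation}\label{count1}
|N[v]\cap(D_0\cup D_1)|=\begin{cases}q,&v\in D_1\cup D_2,\\0,&v\in D_3.\end{cases}
\end{equation}
Since $B(x,y)\in H_y$, we have $v_y\notin D_3$ if and only if $a\in H_y$. So Lemma~\ref{hyp} gives
\begin{equation}\label{count2}
|N[v]\setminus D_3|=|N[v]\cap(D_1\cup D_2)|=q^{n-1}-1\qquad(v\in D_2\cup D_3).
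\end{equation}
As $D_1$ is the neighbourhood of $o$, these counts show that $D_i$ is the set of vertices at distance $i$ from $o$. Equation \eqref{count1} gives $b_1=q^n-q$ and $c_2=q$. Equation \eqref{count2} gives $b_2=q^n-q^{n-1}+1$ and $c_3=q^{n-1}-1$. This is array \eqref{K3}.

The automorphisms above, together with the interchange of signs, act transitively on the vertices of $\hZ(B)$. The automorphisms
\[ (x,a)^+\mapsto(x,a-B(x,w))^+,\qquad (y,b)^-\mapsto(y+w,b)^- \]
fix $o^+$ and are transitive on its neighbours. The distance classes from $o^+$ are
\[ D_0^+,\quad(D_0\cup D_1)^-,\quad(D_1\cup D_2)^+,\quad(D_2\cup D_3)^-,\quad D_3^+. \]
Now \eqref{count1} gives $c_2=q$ and \eqref{count2} gives $c_3=q^{n-1}-1$. Since $\hZ(B)$ is bipartite of valency $q^n$, its array is \eqref{K4}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
We have $Z=Z(G_\sigma)$ with $x^\sigma=x^q$, so the two arrays follow from Lemma~\ref{gold} and Theorem~\ref{drg}. The automorphisms $(x,a)\mapsto(\lambda x,\lambda^{1+q}a)$, $\lambda\ne0$, fix $o$ and are transitive on $D_1$. So $Z$ is arc-transitive. It is not bipartite, since $a_3>0$, and not antipodal, since $b_2>1$. Hence it is primitive \cite[Theorem 4.2.1]{BCN}.

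Now consider any graph with array \eqref{K3}, with $n\ge3$ of either parity. It has $q^{2n}$ vertices, and its distance classes from any vertex satisfy \eqref{count1} and \eqref{count2}. Let $A_i$ be its distance-$i$ matrix, put $X=I+A_1$, and let $J$ be the all-ones matrix. The two counts give
\[ X^2=q^nI+q(A_1+A_2),\qquad X^3=q^{n+1}X+(q^n-q)J. \]
So, apart from the simple eigenvalue $q^n$, the eigenvalues of $X$ lie in $\{0,\pm q^{(n+1)/2}\}$. From $\operatorname{tr}X=q^{2n}$ and $\operatorname{tr}X^2=q^{3n}$, the multiplicities of $\pm q^{(n+1)/2}$ are
\[ \tfrac12\bigl(q^{n-1}\pm q^{(n-1)/2}\bigr)(q^n-1), \]
and that of $0$ is $(q^n-q^{n-1}+1)(q^n-1)$. These must be integers, so $n$ is odd or $q$ is a square.

Finally, $A_1+A_2=(X^2-q^nI)/q$ has row sum $q^{n-1}(q^n-1)$, and its other eigenvalues are $q^n-q^{n-1}$ and $-q^{n-1}$. It is therefore the adjacency matrix of a strongly regular graph with parameters \eqref{srg}.
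\end{proof}

\section{Antipodal covers from ovoids}

The next construction is modelled on that of de Caen and Fon-Der-Flaass \cite{dCF}. They work in characteristic $2$ with a quadratic map whose polarization is $B$. No such map exists in odd characteristic, but any map satisfying \eqref{code} can take its place.

\begin{proposition}\label{cover}
Let $B$ be a cross product, and suppose that $Q:W\to U$ satisfies
\begin{equation}\label{code}
Q(x)-Q(y)\notin H_{x-y}\qquad\text{for all }x\ne y.
\end{equation}
Let $\Gamma$ be the graph on $F\times W\times U$ in which distinct vertices $(i,x,a)$, $(j,y,b)$ are adjacent when
\[ b-a=B(x,y)+(j-i)\bigl(Q(x)+Q(y)\bigr). \]
Then $\Gamma$ is distance-regular with array \eqref{P}, and each set $\{i\}\times W\times U$ induces a copy of $Z(B)$. Reducing the last coordinate modulo an additive subgroup of $U$ of index $r>1$ gives a distance-regular antipodal $r$-cover of $K_{q^{n+1}}$ with $c_2=q^{n+1}/r$.
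\end{proposition}

\begin{proof}
For $P=(i,x)$ and $R=(j,y)$, write $f(P,R)$ for the right side of the adjacency equation. Then $f(R,P)=-f(P,R)$ and $f(P,P)=0$. If $i=j$ then $f(P,R)=B(x,y)$, which gives the induced copies of $Z(B)$.

Fix distinct $P=(i,x)$ and $P'=(i',x')$. We claim that $R\mapsto f(P,R)-f(P',R)$ takes every value in $U$ exactly $q$ times. Up to an additive constant, this function is
\[ d(j,y)=B(x-x',y)+(i'-i)Q(y)+j\bigl(Q(x)-Q(x')\bigr). \]
If $i=i'$, then $x\ne x'$ and $d$ is linear. Its image is $H_{x-x'}+F\,(Q(x)-Q(x'))$, which is $U$ by \eqref{code}. So the claim holds in this case. If $i\ne i'$, then for $y\ne y'$ we have
\[ d(j,y)-d(j,y')=B(x-x',y-y')+(i'-i)\bigl(Q(y)-Q(y')\bigr). \]
The first term lies in $H_{y-y'}$ and the second does not. So $d(j,\cdot):W\to U$ is injective, hence bijective, for each of the $q$ values of $j$. This proves the claim.

Now work modulo a subgroup $U_0$ of index $r>1$; the graph $\Gamma$ is the case $U_0=0$. Put $N=q^{n+1}$ and $c=N/r$, and call the sets $\{P\}\times U/U_0$ fibres. The closed neighbourhood of $(P,a)$ consists of the vertices $(R,a+f(P,R))$, one in each fibre. Distinct vertices in the same fibre thus have disjoint closed neighbourhoods. By the claim, the closed neighbourhoods of vertices in different fibres meet in exactly $c$ vertices.

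It follows that $a_1=c-2$ and $c_2=c$, and that the vertices at distance more than $2$ from a vertex are the others in its fibre. Every vertex outside a fibre has exactly one neighbour in it, so $b_2=1$ and $c_3=N-1$. The array is $\{N-1,N-c,1;1,c,N-1\}$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
An \emph{ovoid} of $Q^+(7,q)$ is a set of $q^3+1$ pairwise nonorthogonal singular points for the quadratic form
\[ (s,x,z,s')\mapsto ss'+x\cdot z\qquad\text{on }F\times F^3\times F^3\times F. \]
Ovoids exist for $q\equiv0,2\pmod3$ by Kantor \cite{Kan}, and for all primes $q$ by Conway, Kleidman and Wilson \cite{CKW}.

By Witt's theorem we may assume that the ovoid contains $\langle(0,0,0,1)\rangle$. Each of its other $q^3$ points then has a representative $(1,x,z,-x\cdot z)$. The inner product of two such representatives is $-(x-x')\cdot(z-z')$, and this is nonzero for distinct points. So every $x\in F^3$ occurs exactly once. Writing $z=Q(x)$, we obtain
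\[ (x-y)\cdot\bigl(Q(x)-Q(y)\bigr)\ne0\qquad(x\ne y). \]
This is \eqref{code} for the ordinary cross product, whose graph $Z(\times)$ is the Brouwer--Pasechnik graph. Apply Proposition~\ref{cover} with $n=3$.
\end{proof}

\section{The graph determines the cross product}

Let $B,B':W\times W\to U$ be cross products. An \emph{equivalence} from $B$ to $B'$ is a pair $(g,h)$, where $g$ is an $F$-semilinear bijection of $W$, $h$ is an additive bijection of $U$, and
\[ h(B(x,y))=B'(gx,gy)\qquad(x,y\in W). \]
By Lemma~\ref{hyp}, every element of $U$ is a value of $B$. So $h$ is determined by $g$, and is semilinear with the same field automorphism.

\begin{theorem}\label{rigid}
Let $q\ge3$. The isomorphisms $Z(B)\to Z(B')$ fixing $o$ are exactly the maps $(x,a)\mapsto(gx,ha)$ with $(g,h)$ an equivalence. Moreover, $Z(B)\cong Z(B')$ if and only if $\hZ(B)\cong\hZ(B')$, if and only if $B$ and $B'$ are equivalent.
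\end{theorem}

\begin{proof}
An equivalence gives an isomorphism $Z(B)\to Z(B')$, and any such isomorphism induces one of the doubles. Conversely, let $\psi:\hZ(B)\to\hZ(B')$ be an isomorphism. By arc-transitivity we may assume that it fixes $o^+$ and $o^-$.

Write $\pi v\in W$ for the first coordinate of a vertex $v$. In both graphs, $\pi$ maps the neighbourhood of each vertex bijectively onto $W$. So for each vertex $v$ of $\hZ(B)$ there is a permutation $\psi_v$ of $W$ with
\[ \psi_v(\pi w)=\pi\psi(w)\qquad\text{for all }w\sim v. \]

Suppose $v=(x,a)^\pm$ and $v'=(x',a')^\pm$ are at distance $2$. Then $x\ne x'$, and their common neighbours project onto the set of solutions $y$ of $B(x-x',y)=a'-a$. This is an affine line with direction $\pi v'-\pi v$. For fixed $v$, every affine line $y+Fd$ arises in this way: take the path $v\sim w\sim v'$ with $\pi w=y$ and $\pi v'=\pi v+d$. Hence $\psi_v$ maps lines onto lines. Since $q\ge3$, the fundamental theorem of affine geometry shows that $\psi_v$ is a semilinear bijection $g_v$ followed by a translation.

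Let $v\sim w$ and $d\ne0$, and take $v'\sim w$ with $\pi v'=\pi v+d$. The common neighbours of $\psi(v)$ and $\psi(v')$ project onto the line $\psi_v(\pi w+Fd)$, which has direction $g_vd$. This line also has direction $\pi\psi(v')-\pi\psi(v)=g_wd$. So $g_v^{-1}g_w$ fixes every $1$-space and is a scalar. By connectedness, all the $g_v$ are scalar multiples of one another.

If $v,v'$ are at distance $2$, then $\psi_v$ and $\psi_{v'}$ agree on a line. Their semilinear parts are proportional, so $\psi_v=\psi_{v'}$. Thus $\psi_v$ depends only on the sign of $v$. Since $\psi$ fixes $o^\pm$, there are a semilinear bijection $g$, a scalar $\kappa\in F^*$ and permutations $h_x^\pm$ of $U$ such that
\[ \psi((x,a)^+)=(gx,h_x^+(a))^+,\qquad\psi((y,b)^-)=(\kappa gy,h_y^-(b))^-. \]
Preservation of adjacency says that
\[ h_y^-(a+B(x,y))=h_x^+(a)+\kappa B'(gx,gy). \]
Setting $x=0$, and then $y=0$, shows that all the $h_x^\pm$ equal a single map $h$, and $h(0)=0$. Setting $a=0$ gives $h(B(x,y))=\kappa B'(gx,gy)$. Hence $h(a+B(x,y))=h(a)+h(B(x,y))$. As $B$ is onto, $h$ is additive, and $(g,\kappa^{-1}h)$ is an equivalence.

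If $\psi$ is induced by an isomorphism $Z(B)\to Z(B')$ fixing $o$, it acts in the same way on both signs. Then $\kappa=1$, which gives the first assertion.
\end{proof}

\section{Counting the graphs}

In this section $K=\F_{q^m}$ with $m\ge5$ odd. We treat two cases together.
\begin{itemize}
\item Case I: $W=U=K$, with the cross products $G_\sigma$.
\item Case II: $W=U=K^3$, with the cross products $B_t$ for $t\in K\setminus\{0,1\}$. Here $\sigma$ and $T$ are fixed.
\end{itemize}

\begin{lemma}\label{semi}
If $(g,h)$ is an equivalence between two cross products in the same case, then $g$ is semilinear over $K$.
\end{lemma}

\begin{proof}
Let $B$ be one of these cross products, and extend scalars from $F$ to $K$. The map $\alpha\otimes x\mapsto(\alpha x^{\sigma^i})_i$, with $\sigma$ acting on coordinates, identifies $K\otimes_FW$ with a direct sum $\bigoplus_{i\in\mathbb Z/m}W_i$ of copies of $W$. The set of summands does not depend on the generator $\sigma$. Treat $U$ likewise. The $i$th component of the extended map $B(x,y)$ is
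\begin{align*}
&-x_{i+1}y_i+x_iy_{i+1}&&\text{in Case I},\\
&(t_ix_i+M_ix_{i+1})\times y_i+(x_i+M_ix_{i+1})\times M_iy_{i+1}&&\text{in Case II},
\end{align*}
where $Tx=Mx^\sigma$, $M_i=M^{\sigma^i}$ and $t_i=t^{\sigma^i}$. For fixed $x$, write this component as $L_iy_i+R_iy_{i+1}$. Each nonzero $L_i$ or $R_i$ has rank $k$, where $k=1$ in Case I and $k=2$ in Case II.

\smallskip
\emph{Claim. The map $B(x,\cdot)$ has rank at most $2k$ if and only if $x\in\bigcup_iW_i$.}

If $0\ne x\in W_j$, only components $j-1$ and $j$ are nonzero, and each has an image of dimension $k$. So the rank is at most $2k$.

Conversely, suppose that $x\ne0$ and the rank is at most $2k$. Let $S=\{i:x_i\ne0\}$. Suppose $L_i\ne0$ for all $i$ in a set $I$ of size $3$. Order $I$ by cutting the cycle $\mathbb Z/m$ at an index outside $I$. The submatrix with block rows $I$ and block columns $I$ is then block triangular with diagonal blocks $L_i$, so it has rank at least $3k$. Hence at most two $L_i$ are nonzero. Using columns $I+1$ instead, at most two $R_i$ are nonzero.

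In Case I this gives $|S|\le2$. If $S=\{i,i+1\}$, the components include the three independent forms
\[ -x_iy_{i-1},\qquad x_iy_{i+1}-x_{i+1}y_i,\qquad x_{i+1}y_{i+2}. \]
If $S$ consists of two nonconsecutive indices $i,j$, the components include nonzero multiples of $y_{i\pm1}$ and $y_{j\pm1}$. At least three of these variables are distinct, since $m\ge5$. Either way the rank exceeds $2$. So $|S|=1$.

In Case II, $L_i=R_i=0$ forces $x_i=x_{i+1}=0$, because $t_i\ne1$. This happens for some $i$, since $m\ge5$. So $S$ is a nonempty proper subset of $\mathbb Z/m$, and for at least two indices $i$ exactly one of $i,i+1$ lies in $S$. For such an index both $L_i$ and $R_i$ are nonzero, because $t_i\ne0$. Hence there are exactly two such indices, and $x_i=x_{i+1}=0$ for every other $i$. So $|S|=1$, and the claim is proved.
\smallskip

Extend the field automorphism of $g$ and $h$ from $F$ to an automorphism $\eta$ of $K$. Then $(\eta\otimes g,\eta\otimes h)$ carries the first extended cross product to the second, and so preserves ranks. By the claim, $\eta\otimes g$ preserves $\bigcup_iW_i$. It therefore permutes the $W_i$, which are the maximal subspaces in this union.

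Let $\mathcal D$ be the algebra of $F$-linear maps of $W$ whose extensions act as a scalar on each $W_i$. We have just shown that $g$ normalizes $\mathcal D$. Linear independence is preserved by extension of scalars, so $\dim_F\mathcal D\le m$. Since $\mathcal D$ contains the multiplications by elements of $K$, it consists of exactly these. Thus $g$ is semilinear over $K$.
\end{proof}

\begin{proposition}\label{ineq}
In Case I, $G_\sigma$ and $G_{\sigma'}$ are equivalent if and only if $\sigma'=\sigma^{\pm1}$. In Case II, if $B_t$ and $B_{t'}$ are equivalent, then $t'=t^\tau$ for some $\tau\in\Aut K$.
\end{proposition}

\begin{proof}
Let $(g,h)$ be an equivalence from $B$ to $B'$. By Lemma~\ref{semi}, $g$ is $\tau$-semilinear for some $\tau\in\Aut K$. Every additive map of $K$ is a $K$-linear combination of automorphisms, so we can write $h=\sum_{\rho\in\Aut K}h_\rho$ with $h_\rho$ a $\rho$-semilinear map. The functions $(\lambda,\mu)\mapsto\lambda^\rho\mu^{\rho'}$ on $K\times K$, for $\rho,\rho'\in\Aut K$, are linearly independent. We compare their coefficients in
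\begin{equation}\label{coef}
h(B(\lambda x,\mu y))=B'(\lambda^\tau gx,\mu^\tau gy).
\end{equation}

In Case I the left side involves only pairs with $\rho'=\sigma^{\pm1}\rho$. For $x,y\ne0$ the right side involves the pair $(\tau,\sigma'\tau)$. So $\sigma'=\sigma^{\pm1}$. Conversely, $G_{\sigma^{-1}}(x,y)=-G_\sigma(x,y)^{\sigma^{-1}}$.

In Case II, since $\sigma^2\ne1$, the coefficient of $\lambda^\rho\mu^{\sigma\rho}$ on the left of \eqref{coef} is $h_\rho(x\times Ty)$. On the right it is zero unless $\rho=\tau$. Hence $h=h_\tau$. The coefficients of $\lambda^\tau\mu^\tau$, $\lambda^\tau\mu^{\sigma\tau}$ and $\lambda^{\sigma\tau}\mu^{\sigma\tau}$ now give
\[
t^\tau h(x\times y)=t'(gx\times gy),\qquad h(x\times Ty)=gx\times Tgy,\qquad h(Tx\times Ty)=Tgx\times Tgy.
\]
Put $\kappa=t'/t^\tau\ne0$. The first identity says that $h(x\times y)=\kappa(gx\times gy)$. The second then gives $Tgy=\kappa\,gTy$ for all $y$. The third becomes $\kappa(gTx\times gTy)=\kappa^2(gTx\times gTy)$. So $\kappa=1$.
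\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
(i) By Proposition~\ref{ineq}, the $\varphi(n)$ maps $G_\sigma$ on $\F_{q^n}$ fall into $\varphi(n)/2$ equivalence classes. If $n=3m\ge15$, the $q^m-2$ maps $B_t$ with $t\ne0,1$ fall into classes of size at most $|\Aut K|=em$. Apply Theorems~\ref{drg} and~\ref{rigid}.

(ii) By Theorem~\ref{rigid} and Lemma~\ref{semi}, an automorphism of $Z$ fixing $o$ comes from an equivalence $(g,h)$ with $gx=\alpha x^\tau$, where $\alpha\in\F_{q^n}^*$ and $\tau\in\Aut\F_{q^n}$. Each such $g$ occurs exactly once, with $ha=\alpha^{1+q}a^\tau$.

(iii) Suppose that $q$ is odd and $Z=Z(B)$ is a Cayley graph of an abelian group. The group has odd order, so inversion is a graph automorphism of order $2$ with exactly one fixed vertex. We may take this vertex to be $o$. By Theorem~\ref{rigid}, the automorphism comes from an equivalence $(g,h)$ with $g^2=1$ and $h^2=1$, where neither $g$ nor $h$ fixes a nonzero vector. Since $x+gx$ and $a+ha$ are fixed, $g=-1$ and $h=-1$. Then $-B(x,y)=B(-x,-y)=B(x,y)$ for all $x,y$, a contradiction.
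\end{proof}

\end{document}
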